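# Sonic horizon and Hawking temperature of a condensate flowing through an optical lattice of arbitrary depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary flow of a Bose-Einstein condensate through an optical lattice with a wide envelope. Its sonic horizon was known to lie at the envelope maximum within a coarse-grained treatment that is perturbative in the interaction. We prove that this holds for every lattice shape, depth and interaction strength, and we obtain a closed formula for the Hawking temperature. The formula lowers the earlier weak-coupling expression by a factor $\sqrt2$. It also gives an enhancement of order $(d/\xi)^{2/3}$ when the lattice period $d$ greatly exceeds the healing length $\xi$. We then remove the coarse graining by constructing exact Gross-Pitaevskii solutions that cross the horizon. For chemical potentials below a quarter of the recoil energy, they extend over the whole line without undulations. In that range we also show that every flow joining uniform subsonic and supersonic states becomes sonic at the maximum as the envelope widens.

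## I. Introduction

A fluid that accelerates past the speed of sound traps its own phonons, and Unruh showed that the resulting horizon should radiate as a black hole does [1]. Atom condensates have made the analogy testable. Sonic horizons have been produced [2], and their radiation has been compared with the temperature set by the surface gravity [3]. It is therefore useful to know where a given potential places the horizon and how hot it makes it.

For a single smooth barrier, Giovanazzi *et al.* answered both questions within hydrodynamics [4]. De Nova, Guéry-Odelin, Sols and Zapata [5] found numerically that a condensate leaking through an optical lattice settles into a quasi-stationary black hole. For a Gaussian envelope they placed the horizon at the maximum and estimated its temperature. Their argument assumes that the flow is locally a Bloch wave, keeps the interaction to first order, and expands about the band bottom. Their temperature formula also requires a shallow lattice. Later work computed the quasiparticle scattering numerically [6], and a recent review relies on the same argument for the horizon [7]. Outside these approximations, sound velocities and critical currents have been studied in uniform lattices [8–10], and asymptotically uniform black holes have been analyzed for step-like potentials [11]. We know of no corresponding result for a modulated lattice.

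Our goal is to remove the approximations of Ref. [5]. Convexity of the amplitude equation takes the place of perturbation theory, and a turning-point analysis takes the place of the local Bloch assumption. We consider stationary mean-field flows. As in Refs. [4,5], the Hawking temperature is defined by the gradient of the upstream phonon velocity at the horizon.

Section II introduces the model, and Section III collects some general properties of its solutions. Section IV treats a uniform lattice. Section V contains the main results, and Section VI the conclusions. Appendix A evaluates the temperature in three limits. Appendix B constructs the exact solutions, and Appendix C proves that the boundary conditions select the critical flow.

## II. The model

The condensate obeys the one-dimensional Gross-Pitaevskii (GP) equation

$$
i\hbar\,\partial_t\Psi=\Big[-\frac{\hbar^2}{2m}\partial_x^2+V(x)+g|\Psi|^2\Big]\Psi,\qquad V(x)=f(x/w)\,U(x), \tag{1}
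$$

with $g>0$. The lattice shape $U\ge0$ is smooth, has period $d$, and is not identically zero. The envelope $f(X)\geq0$ is smooth and attains its global maximum $f_0$ only at $X=0$, where $f''(0)<0$. As $X\to\pm\infty$ it approaches limits $f_\pm<f_0$ at least exponentially, and its derivatives decay likewise. The lattice of Ref. [5] is

$$
U=\cos^2(\pi x/d),\qquad f=V_\infty e^{-2X^2}. \tag{2}
$$

Let $E_{\min}(f)$ be the bottom of the lowest Schrödinger band of $fU$, and let $E_R=\pi^2\hbar^2/2md^2$. The reservoir is infinite, with chemical potential $\mu>E_{\min}(f_0)$.

We set $\hbar=m=g=d=1$, restoring units in the final formulas. For $\Psi=Ae^{i\theta-i\mu t}$ with current $j=A^2\theta'>0$, Eq. (1) becomes

$$
\mathcal F[A]\equiv-A''+2(V-\mu)A+2A^3+JA^{-3}=0,\qquad J\equiv j^2. \tag{3}
$$

We write $\rho=A^2$, $c^2=g\rho/m$ and $v=j/\rho$. A *Bloch wave* is a positive solution of period one at constant $f$. Brackets denote the average over a cell, and $q=\langle v\rangle$ is the quasimomentum. The letter $C$ denotes positive constants independent of $w$, and $a\asymp b$ means $b/C\le a\le Cb$.

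## III. Preliminary remarks

Every bounded solution of Eq. (3) on the line satisfies

$$
j/C\le A\le\sqrt\mu,\qquad |A'|\le C, \tag{4}
$$

where $C$ depends only on $\mu$ and $\sup V$. Indeed, $A$ is strictly convex wherever $A^2>\mu$, which gives the upper bound. Testing Eq. (3) against a fixed bump function then bounds $J\int A^{-3}$ on unit intervals. This bounds $\int|A''|$ there, and hence $|A'|$. The bounds on $|A'|$ and $J\int A^{-3}$ together give $A\ge j/C$.

The linearization of Eq. (3) is

$$
\mathcal L=-\partial_x^2+2(V-\mu)+6A^2-3JA^{-4}, \tag{5}
$$

and it obeys

$$
A\,\mathcal L(A\eta)=-(\rho\eta')'+4\rho\,(c^2-v^2)\,\eta . \tag{6}
$$

For a Bloch wave, let $\lambda$ be the lowest periodic eigenvalue of $\mathcal L$, with eigenfunction $\varphi>0$ and $\langle\varphi^2\rangle=1$. Let $\lambda_a>\lambda$ be the lowest antiperiodic eigenvalue. In a uniform flow, $\lambda=4(c^2-v^2)$.

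We now show that $\lambda$ also detects the sonic point in a lattice. Long-wavelength phonons obey $\partial_t\langle\rho\rangle+\partial_xj=0$ and $\partial_tq+\partial_x\mu=0$ within the family of Bloch waves [9]. A phonon of velocity $u$ therefore has $\delta j=u\,\delta\langle\rho\rangle$ and $\delta\mu=u\,\delta q$.

Define $s_1=A$, $s_2=jA^{-3}$ and $K_{il}=\langle s_i\mathcal L^{-1}s_l\rangle$. Varying Eq. (3) gives $\mathcal L\,\delta A=2s_1\delta\mu-2s_2\delta j$, so that

$$
\delta\langle\rho\rangle=4K_{11}\delta\mu-4K_{12}\delta j,\qquad
\delta q=\big(\langle\rho^{-1}\rangle+4K_{22}\big)\delta j-4K_{12}\delta\mu .
$$

The two phonon velocities $u_\pm$ thus solve

$$
\big(u^{-1}+4K_{12}\big)^2=4K_{11}\big(\langle\rho^{-1}\rangle+4K_{22}\big). \tag{7}
$$

If $\lambda>0$, then $K_{12}^2\le K_{11}K_{22}$, and so $u_-<0<u_+$. As $\lambda\to0$, we have $K_{il}=\alpha_i\alpha_l/\lambda+O(1)$ with $\alpha_i=\langle s_i\varphi\rangle>0$. The two roots $u^{-1}$ then have sum $-8\alpha_1\alpha_2/\lambda+O(1)$ and product $O(1/\lambda)$. One root stays bounded, and the other gives

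$$
u_-=-\frac{\lambda}{8\alpha_1\alpha_2}+O(\lambda^2). \tag{8}
$$

A flow leaving a subsonic reservoir therefore meets its horizon where $\lambda$ first vanishes. We call a Bloch wave *subsonic* if $\lambda>0$ and *sonic* if $\lambda=0$. The continuation to $\lambda<0$ is the *supersonic* branch.

## IV. Ideal optical lattice

### A. The sonic Bloch wave

The nonlinearity in Eq. (3) is strictly convex, since its second derivative is $12(A+JA^{-5})$. We use this in the way that is classical for convex elliptic problems [12]. If $A$ is sonic and $B$ is any positive periodic function, then $\mathcal F[B]=\mathcal L(B-A)+R$ with $R\ge(B-A)^2/C$. Hence

$$
\langle\varphi\,\mathcal F[B]\rangle=\langle\varphi R\rangle\ge0 . \tag{9}
$$

Suppose $B$ is a Bloch wave with the same $\mu$ and parameters $(\tilde f,\tilde J)$. Then Eq. (9) reads

$$
2(\tilde f-f)\langle\varphi UB\rangle+(\tilde J-J)\langle\varphi B^{-3}\rangle=-\langle\varphi R\rangle. \tag{10}
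$$

Thus no Bloch wave other than $A$ has both $\tilde f\ge f$ and $\tilde J\ge J$.

A sonic wave exists whenever $\mu>E_{\min}(f)$. At $J=0$ the positive ground state has $\mathcal LA=4A^3$, so $\lambda>0$. The implicit function theorem continues it to larger $J$ while $\lambda>0$. By Eq. (4), $J$ is bounded and the branch has a limit point, which must have $\lambda=0$. By Eq. (10) this sonic wave is unique. Its current $j_c(f)=\sqrt{J_c(f)}$ is the largest possible at depth $f$, and it decreases strictly with $f$.

### B. Subsonic and supersonic branches

Let $A_*$ be the sonic wave at depth $f_0$. Fix $J=J_c(f_0)$ and define

$$
\Gamma=\langle(A_*+JA_*^{-5})\varphi^3\rangle,\qquad \Upsilon=\langle UA_*\varphi\rangle .
$$

The kernel of $\mathcal L$ is spanned by $\varphi$, and $\langle\varphi\,\partial_f\mathcal F\rangle=2\Upsilon>0$. The nearby Bloch waves therefore form one smooth curve, $A=A_*+t\varphi+O(t^2)$. Projecting Eq. (3) on $\varphi$ and applying first-order perturbation theory to $\mathcal L$, we find

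$$
f=f_0-\frac{3\Gamma}{\Upsilon}t^2+O(t^3),\qquad \lambda=12\,\Gamma t+O(t^2). \tag{11}
$$

A subsonic and a supersonic branch thus emerge for $f<f_0$. By Eq. (10), $\lambda$ cannot vanish again on either. By Eq. (4), each continues as long as $\mathcal L$ is invertible, so the subsonic branch always reaches $f=0$. There it is uniform, since otherwise $A'$ would lie in the kernel of $\mathcal L$.

To follow the supersonic branch, note that $A\sin\theta$ solves $y''+2(\mu-V-\rho)y=0$. Sturm comparison gives $q\le\sqrt{2\mu}$. Using $\theta$ as coordinate in Eq. (6),

$$
\int_0^1 A\eta\,\mathcal L(A\eta)\,dx>j\int_0^q\big[(\partial_\theta\eta)^2-4\eta^2\big]\,d\theta . \tag{12}
$$

If $\mu\le E_R$, then $q\le\pi$, and Eq. (12) shows that the second periodic eigenvalue is positive. The supersonic branch then also ends in a uniform flow at $f=0$. If $\mu<E_R/4$, then $q<\pi/2$, and Eq. (12) gives $\lambda_a>0$ for every Bloch wave.

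## V. Optical lattice with a wide envelope

### A. Location of the sonic horizon

A coarse-grained flow across the lattice is a continuous family of Bloch waves with depths $f(X)$ and common values of $\mu$ and $j$.

*For any lattice shape, depth and interaction strength, a coarse-grained flow can be sonic only at the global maximum of the envelope, and its current is then $j_c(f_0)$.*

Indeed, let the wave at $X_h$ be sonic, and take for $B$ the wave at $X=0$. Equation (10) with $\tilde J=J$ forces $f(X_h)=f_0$, so $X_h=0$. Secondary maxima and minima are thereby excluded.

Conversely, at this current we may take the subsonic branch for $X<0$ and the supersonic branch for $X>0$. We call this flow $A_0(x,X)$. Since $f_0-f$ has a nondegenerate minimum as a function of both $t$ and $X$, the flow is smooth at $X=0$. Equation (11) gives

$$
t=-X\sqrt{\frac{|f''(0)|\Upsilon}{6\Gamma}}+O(X^2),\qquad
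\partial_X\lambda\big|_{0}=-\sqrt{24\,|f''(0)|\,\Gamma\Upsilon}. \tag{13}
$$

### B. Hawking temperature

The temperature is $k_BT_H=\hbar\kappa/2\pi$, with $\kappa=du_-/dx$ at the horizon. Equations (8) and (13) give $\kappa^2w^2=3|f''(0)|\Gamma\Upsilon/8\alpha_1^2\alpha_2^2$. Writing $\varphi=A_*\eta$ and restoring units,

$$
\boxed{\;k_BT_H=\frac{\hbar}{2\pi w}\left[\frac{3|f''(0)|}{8m}\,
\frac{\langle\rho\,(c^2+v^2)\,\eta^3\rangle\,\langle U\rho\eta\rangle}{\langle\rho\eta\rangle^2\,\langle v\eta\rangle^2}\right]^{1/2}}
\tag{14}
$$

Here $\rho$, $c$ and $v$ belong to the sonic wave, and $\eta$ is the positive periodic solution of

$$
\hbar^2(\rho\eta')'=4m^2\rho\,(c^2-v^2)\,\eta . \tag{15}
$$

Its normalization drops out. Equation (14) involves no expansion in depth, interaction or quasimomentum. For $U=1$ it reduces to $\kappa^2=3|V''(0)|/4m$, the result of Ref. [4]. Three further limits are derived in Appendix A.

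**Weak interaction.** When $\mu$ approaches $E_{\min}(f_0)$, at any depth,

$$
\kappa^2=\frac{3|f''(0)|\,E_{\min}'(f_0)}{4m^*w^2}\,\big[1+O(\mu-E_{\min})\big], \tag{16}
$$

where $m^*$ is the band mass. For the lattice (2), set $\zeta=V_\infty/16E_R$. Then $E'_{\min}\simeq\frac12-\zeta$ for small $\zeta$, and

$$
k_BT_H\simeq\frac{\hbar}{2\pi w}\sqrt{\frac{3V_\infty}{2m^*}}\,(1-\zeta). \tag{17}
$$

The expression in Ref. [5] has $3V_\infty/m^*$ under the root and is too large by $\sqrt2$. As a check, a very shallow lattice acts as a smooth barrier of height $V_\infty/2$, for which the formula of Ref. [4] agrees with Eq. (17).

**Shallow lattice.** For the lattice (2) at any fixed $\mu/E_R$,

$$
k_BT_H=\frac{\hbar}{2\pi w}\sqrt{\frac{3V_\infty}{2m}}\,\Big[1-\zeta\Big(1-\frac{\mu}{E_R}\Big)+O(\zeta^2)\Big]. \tag{18}
$$

The interaction reverses the sign of the first correction at $\mu=E_R$.

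**Long period.** Let $\xi=\hbar/\sqrt{m\mu}$. For the lattice (2) with fixed $V_\infty/\mu<1$ and $d\gg\xi$,

$$
k_BT_H\asymp\frac{\hbar}{w}\sqrt{\frac{V_\infty}{m}}\,\Big(\frac d\xi\Big)^{2/3}. \tag{19}
$$

The surface gravity can thus exceed that of a smooth barrier with the same envelope by an arbitrarily large factor. Here $w\to\infty$ is taken first, and we do not estimate how the required width grows with $d/\xi$.

### C. Beyond the coarse-grained description

We now return to the full equation (3). The following statement is proved in Appendix B.

*Suppose that $\lambda_a>0$ on the flow $A_0$ for all $0<X\le\infty$. For every sufficiently large $w$ there is a locally unique exact solution $(A,j)$ that tends to a subsonic Bloch wave as $x\to-\infty$ and to a supersonic one as $x\to+\infty$. Uniformly in $x$,*

$$
A(x)=A_0(x,x/w)+O(w^{-1}),\qquad j=j_c(f_0)+O(w^{-2}), \tag{20}
$$

*and both quantities have expansions to all orders in $1/w$.*

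If $f_\pm=0$, the two limits are uniform flows, so there is no undulation. The hypothesis always holds for $\mu<E_R/4$, by Eq. (12).

For arbitrary parameters, $\lambda_a>0$ on some interval $0\le X\le X_1$, because $\lambda_a>\lambda=0$ at the horizon. We may flatten the envelope just beyond $X_1$ and apply the statement to the modified lattice. This gives an exact solution of the original problem on $x\le X_1w$. Thus, at every depth and interaction strength, Eq. (20) is realized on a region that contains the whole subsonic side, the horizon, and a length of order $w$ behind it.

The exact solution can be classified cell by cell, using the trace of the transfer matrix of $\mathcal L$ across one period. On $A_0$ this trace exceeds 2 on the subsonic side, lies in $(-2,2)$ on the supersonic side, and crosses 2 with nonzero slope in $X$. By Eq. (20) it changes by only $O(1/w)$ on the exact solution. The horizon therefore lies within a bounded number of lattice sites of the maximum, however wide the envelope.

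Finally, the boundary conditions alone enforce the critical flow. The next statement, proved in Appendix C, makes no assumption about the solution inside the lattice.

*Let $f_\pm=0$ and $\mu<E_R/4$. For each large $w$, take any solution of Eq. (3) that tends to a uniform subsonic flow upstream and to a uniform supersonic flow downstream. Then $j\to j_c(f_0)$ as $w\to\infty$. Moreover, $A(x)-A_0(x,x/w)\to0$ uniformly on $x\ge X_1w$, for every $X_1>0$.*

Since $A_0$ is supersonic for $X>0$ and sonic at $X=0$, the outgoing supersonic beam begins at the envelope maximum on the scale $w$. The statement does not exclude solitons on the upstream side.

## VI. Conclusions

The pinning of the horizon to the envelope maximum follows from convexity of the GP amplitude equation and needs neither weak interactions nor a shallow lattice. The Hawking temperature is fixed by the sonic Bloch wave and its zero mode through Eq. (14). The coarse-grained flow is the limit of exact GP solutions, and for $\mu<E_R/4$ the boundary conditions select its current and its supersonic part.

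The simulations of Ref. [5] have $E_R/4<\mu<E_R$. In that range, the horizon location, Eq. (14) and the exact solutions on $x\le X_1w$ all apply. We have not continued those solutions past a point where $\lambda_a=0$, at which the zero-frequency mode is Bragg reflected. Their dynamical stability and the spectrum they emit also remain to be determined.

## Appendix A: Limits of the Hawking temperature

### 1. Weak interaction

Let $\tau=\mu-E_{\min}$, and let $\phi>0$ be the Schrödinger ground state, with $\langle\phi^2\rangle=1$. Put $A=\sqrt\tau\,[s\phi+O(\tau)]$ and $J=\tau^3\mathcal J$. The component of Eq. (3) orthogonal to $\phi$ fixes the $O(\tau)$ term. The remaining component is

$$
\mathcal J\langle\phi^{-2}\rangle=2s^4-2\langle\phi^4\rangle s^6+O(\tau).
$$

The right side has a nondegenerate maximum in $s$. There $\mathcal L$ has the positive zero mode $\phi+O(\tau)$, so this is the sonic wave, and $\eta=1+O(\tau)$.

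Averaging Eq. (15) gives $\langle\rho c^2\eta\rangle=\langle\rho v^2\eta\rangle=j\langle v\eta\rangle$. The ratio of averages in Eq. (14) is therefore $2\langle U\phi^2\rangle/\langle\phi^{-2}\rangle+O(\tau)$. The Hellmann-Feynman theorem gives $\langle U\phi^2\rangle=E'_{\min}$. The relation $j=\langle\rho\rangle q/\langle\phi^{-2}\rangle$ at small $q$ identifies $m^*=\langle\phi^{-2}\rangle$. This proves Eq. (16).

### 2. Shallow lattice

At $V_\infty=0$ the sonic wave has $c^2=v^2=2\mu/3$ and $\mathcal L=-\partial_x^2$. It depends smoothly on $V_\infty$ because the fold is nondegenerate. To first order, Eqs. (3) and (15) give

$$
\frac{\rho}{\langle\rho\rangle}=1-4\zeta\cos2\pi x,\qquad
\eta=1+4\zeta\frac{\mu}{E_R}\cos2\pi x,\qquad \langle c\rangle=\langle v\rangle .
$$

Hence $\langle U\rho\eta\rangle/\langle\rho\eta\rangle=\frac12-\zeta(1-\mu/E_R)+O(\zeta^2)$. The other averages in Eq. (14) combine to $2+O(\zeta^2)$, and Eq. (18) follows.

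### 3. Long period

Here we use units with $\mu=1$ in place of $d=1$. Set $\ell=d^{1/3}$, and normalize $\int\varphi=1$ on the cell $|x|\le d/2$, where $f_0-V\asymp x^2/d^2$. Constants are independent of $d$.

Define $B^2=\frac23(1-f_0)$ and $J_0=B^6$. The convex function $\mathcal N(A)=2(f_0-1)A+2A^3+J_0A^{-3}$ has a double zero at $A=B$. The sonic wave solves

$$
A''=\mathcal N(A)-2(f_0-V)A+(J-J_0)A^{-3}. \tag{A1}
$$

Equation (9), applied to the constant $B$, gives $J\ge J_0$ and

$$
\int\varphi\,\big[(A-B)^2+x^2/d^2\big]\le C\,(J-J_0). \tag{A2}
$$

In particular $A\asymp1$, by Eq. (4).

Multiply Eq. (A1) by a bump $\chi\geq0$ of width $\ell$ centered at $x=0$, chosen with $|\chi''|\le C\ell^{-2}\sqrt\chi$. Young's inequality gives $\int\chi''(A-B)\le\int\chi\mathcal N+C\ell^{-3}$. Also $\int\chi(f_0-V)A\le C\ell^{-3}$. Therefore $J-J_0\le C\ell^{-4}$. This is the $4/3$ power familiar from flow past a single wide obstacle [13].

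By Eq. (A2), at least half of the weight of $\varphi$ lies in $|x|\le C\ell$. Hölder's inequality then gives $\int\varphi^3\ge\ell^{-2}/C$.

Conversely, $\mathcal L\varphi=0$ implies $|\varphi''|\le C(|A-B|+x^2/d^2+\ell^{-4})\varphi$. With Eq. (A2) this gives $|\varphi'|\le\int|\varphi''|\le C\ell^{-2}$. Since $\int\varphi=1$, we obtain $\varphi\le C/\ell$, and so $\int\varphi^3\le C\ell^{-2}$.

Thus $\Gamma\asymp d^{-1}\ell^{-2}$, while $\Upsilon$, $\alpha_1$ and $\alpha_2$ are all $\asymp d^{-1}$. Hence $\Gamma\Upsilon/\alpha_1^2\alpha_2^2\asymp d^{4/3}$, which is Eq. (19).

## Appendix B: Construction of the exact solution

Let $\epsilon=1/w$ and $X=\epsilon x$. The current will be tuned so that the solution passes smoothly through a turning point, as is done for canard solutions of singularly perturbed equations [14].

### 1. Approximate solution

Insert $A=\sum\epsilon^nA_n(y,X)$ and $J=\sum\epsilon^nJ_n$ into Eq. (3), with $A_n$ periodic in $y$ and $\partial_x=\partial_y+\epsilon\partial_X$. Here $J_0=J_c(f_0)$. At order $n\geq1$,

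$$
\mathcal L_XA_n+J_nA_0^{-3}=F_n ,
$$

where $F_n$ depends only on lower orders. The operator $\mathcal L_X$ is invertible for $X\ne0$. We choose $J_n$ so that $\langle\varphi(F_n-J_nA_0^{-3})\rangle=0$ at $X=0$. Since $\lambda(X)$ has a simple zero, $A_n$ is then smooth.

We have $F_1=2\partial_y\partial_XA_0$, which is proportional to $\partial_y\varphi$ at $X=0$ by Eq. (13). Hence $J_1=0$.

Let $\bar A,\bar J$ be the sums up to order $N\ge6$. As $X\to\pm\infty$, $\bar A$ tends exponentially to periodic functions $\bar A^\pm$. These differ by $O(\epsilon^{N+1})$ from the exact Bloch waves $B^\pm_{\bar J}$ at depths $f_\pm$. Fix a smooth step $\chi$, equal to 0 below 1 and to 1 above 2, and write

$$
J=\bar J+\delta,\qquad A=\bar A+\sum_\pm\chi(\pm X)\big(B^\pm_{\bar J+\delta}-\bar A^\pm\big)+h. \tag{B1}
$$

We use the norm $\|h\|=\sup e^{\nu\epsilon|x|}|h|$, with $\nu>0$ below the decay rate of the envelope. For the unknown $h$ we include its first two derivatives in the norm.

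Equation (3) becomes $\Phi(h,\delta)=0$. We have $\|\Phi(0,0)\|\le C\epsilon^{N+1}$, and the second derivatives of $\Phi$ are uniformly bounded near the origin. The first derivative is

$$
Lh+\delta G,\qquad G=\hat A^{-3}+L\beta,\qquad \beta=\sum_\pm\chi(\pm X)\,\partial_JB^\pm_{\bar J}. \tag{B2}
$$

Here $\hat A$ is the function (B1) at $h=\delta=0$, $L$ is the operator (5) on $\hat A$, and $\|G\|\le C$.

We show below that the map (B2) has an inverse of norm at most $C\epsilon^{-3}$. The contraction principle then yields a solution with $\|h\|+|\delta|\le C\epsilon^{N-2}$, unique in a ball of radius $\epsilon^3/C$. By this uniqueness the solution does not depend on $N$. This proves Eq. (20) and the expansion to all orders.

### 2. Reduction to a recurrence

The lowest Dirichlet eigenvalue on a cell is at least $\lambda_a>0$, up to $O(\epsilon)$. Hence there is a function $e_n$, positive on $(n-1,n+1)$, that solves $Le_n=0$ in the two cells and satisfies $e_n(n)=1$ and $e_n(n\pm1)=0$. Set $h_n=h(n)$ and $r_n=\int e_nr$. By Green's identity, $Lh=r$ is equivalent to

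$$
(Th)_n\equiv-(p_n-p_{n-1})-k_nh_n=r_n,\qquad p_n=a_n(h_{n+1}-h_n). \tag{B3}
$$

The coefficients are $a_n=-e_n'(n+1)=e'_{n+1}(n)>0$ and $k_n=a_n+a_{n-1}+e_n'(n^+)-e_n'(n^-)$. The function $h$ is recovered from the $h_n$ by solving a Dirichlet problem in each cell, with uniform bounds.

The quantities $a_n$, $k_n$ and $\sigma_n=\int e_n\hat A^{-3}>0$ are smooth functions of $(\epsilon n,\epsilon)$, and their derivatives in $X$ decay exponentially. At $\epsilon=0$, the trace of the transfer matrix is $2-k/a$. Taking $h=\varphi$ gives $k\,\varphi(0)=-\lambda\int e\,\varphi$. Thus $k<0$ for $X<0$, and $k$ has a simple zero at $X=0$. For $0<X\le\infty$ the condition $\lambda<0<\lambda_a$ gives $0<k<4a$.

Consequently there is a fixed $n_0$ such that, for $|n|\ge n_0$, $k_n$ has the sign of $n$ and $|k_n|\asymp\min(\epsilon|n|,1)$.

### 3. Estimates on the two sides

For $n\le-n_0$ the discrete maximum principle applies, and $Te^{\nu\epsilon n}\ge\epsilon e^{\nu\epsilon n}/C$. Given $h_{-n_0}$, Eq. (B3) has a unique bounded solution on $n<-n_0$, with

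$$
\|h\|\le C\big(|h_{-n_0}|+\epsilon^{-1}\|r\|\big). \tag{B4}
$$

Let $D$ solve $TD=0$ on all integers, be bounded at $-\infty$, and have $D_{-n_0}=1$. Put $z=\epsilon^{1/3}n$. For $n\le-n_0$ we have $0<D_n\le1$. Moreover $D_n\le Ce^{z}$, because $e^z$ is a supersolution for $z\le-C$.

For $n\ge n_0$ we use a discrete version of Sonin's function [15],

$$
S_n=p_n^2/k_n+h_np_n+a_nh_n^2\;\asymp\;p_n^2/k_n+h_n^2 .
$$

When $r=0$, direct substitution of Eq. (B3) gives

$$
S_n-S_{n-1}=\big(k_n^{-1}-k_{n-1}^{-1}\big)p_{n-1}^2+(a_n-a_{n-1})h_n^2. \tag{B5}
$$

The first term is negative for small $X$, where $k$ increases. Beyond that region, $k^{-1}$ has bounded total variation, and $a$ has bounded total variation everywhere. Hence $S_n\le CS_l$ for $n\ge l\ge n_0$. The transfer matrices of $(h_n,p_n)$ have unit determinant. Their norms are therefore at most $C\epsilon^{-1/2}$, in both directions, between any two sites $n,l\ge-n_0$.

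### 4. The turning point

Write $a$, $\sigma$ and $k'=\partial_Xk$ for the values at $X=\epsilon=0$. On bounded intervals of $z$, $TD=0$ is a consistent difference scheme for $a\mathcal D''+k'z\mathcal D=0$. The bound $0<D\le1$ upstream and the recurrence also bound the scaled differences of $D$. Every subsequence thus has a further subsequence converging, with its scaled differences, to a solution that is bounded for $z<0$ and equals 1 at $z=0$. Therefore

$$
D_n\to\mathcal D(z)=\mathrm{Ai}(-\gamma z)/\mathrm{Ai}(0),\qquad \gamma^3=k'/a .
$$

In particular $S_n$ is bounded at $z=1$, and Eq. (B5) gives $|D_n|\le C$ for all $n$.

The key point is that $I=\sum_nD_nG_n$ does not vanish. Here $G_n=\sigma_n+(T\beta)_n$. Define $\psi_n=\chi(z)\sigma_n/k_n$. Since $G_n\to0$, the sequence $\psi_n-\beta(n)$ tends to zero at $+\infty$, and it is bounded at $-\infty$. Summation by parts gives $\sum D\,T(\psi-\beta)=0$. Hence

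$$
I=\sum_nD_n\Big[(1-\chi)\sigma_n-a_n(\psi_{n+1}-\psi_n)+a_{n-1}(\psi_n-\psi_{n-1})\Big].
$$

The bracket is bounded everywhere and is $O(z^{-3})$ for $z>2$, uniformly in $\epsilon$. Dominated convergence and two integrations by parts give

$$
\epsilon^{1/3}I\to\sigma\int\mathcal D\Big[1-\chi-a\Big(\frac{\chi}{k'z}\Big)''\Big]dz
=\sigma\int\mathcal D\,dz=\frac{\sigma}{\gamma\,\mathrm{Ai}(0)}>0, \tag{B6}
$$

where we used $\int_{-\infty}^{\infty}\mathrm{Ai}=1$.

### 5. Inversion

To solve $Th+\delta G=r$, set $\delta=I^{-1}\sum D_nr_n$. Then $|\delta|\le C\epsilon^{-2/3}\|r\|$, and $\tilde r=r-\delta G$ is orthogonal to $D$.

Solve $Th=\tilde r$ for $n>-n_0$ by summing backwards from $+\infty$. This gives $\|h\|\le C\epsilon^{-3/2}\|\tilde r\|$ on $n\geq-n_0$. Extend $h$ upstream using Eq. (B4). Only the equation at $n=-n_0$ remains, and it holds because $\sum D_n(Th-\tilde r)_n=0$.

If $r=0$, pairing with $D$ gives $\delta=0$. The bounded transfer matrices then force the decaying sequence $h$ to vanish. The map (B2) is thus invertible, with inverse of norm at most $C\epsilon^{-13/6}\le C\epsilon^{-3}$, as required.

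## Appendix C: Selection of the critical flow

Write $J_c=J_c(f_0)$. By Eq. (4), it suffices to consider sequences $w\to\infty$ along which $J$ tends to a limit $J_\infty$.

Suppose first that $J_\infty>J_c$. By Eq. (4), a subsequence converges locally to a solution $B$ on the line with $V=f_0U$. Both $B$ and $B'$ are bounded, and $B$ is bounded away from zero. Convexity about $A_*$ gives

$$
\mathcal L(B-A_*)\le-(J_\infty-J_c)B^{-3}.
$$

Multiply by $\varphi$ and integrate over a long interval. The left side reduces to bounded boundary terms, while the right side tends to $-\infty$. This is a contradiction.

Now let $J_\infty\le J_c$. Take $\mathcal X=[X_1,\infty)$ if $J_\infty=J_c$, and $\mathcal X=\mathbb R$ otherwise. On $\mathcal X$, $J$ stays uniformly below $J_c(f(X))$. By Section IV, the uniform supersonic flow continues to a family of Bloch waves with $\lambda<0<\lambda_a$ uniformly on $\mathcal X$.

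To include $J_\infty=0$ we work with $b=A/\sqrt j$, whose equation is regular at $j=0$. In that limit the family is the modulus of the linear Bloch wave with $0<q<\pi/2$. The Floquet multipliers of $\mathcal L$ are then $e^{\pm2iq}$, so the same inequalities hold.

The expansion of Appendix B can now be made at fixed $J$, since no turning point occurs. Its second-order sum $\bar b$ has residual $O(\epsilon^3e^{-\nu\epsilon|x|})$. Equation (B5), now with $k\asymp1$, shows that the linearized propagators about $\bar b$ are uniformly bounded on $\mathcal X$.

For $V=0$, the equation for $b$ describes a particle in a potential, and the supersonic state is a nondegenerate minimum. Near it, the mechanical energy $\mathcal E$ measured from that minimum obeys

$$
\big|\partial_x\sqrt{\mathcal E}\big|\le CV. \tag{C1}
$$

Since $\mathcal E\to0$ downstream, $h=b-\bar b$ decays there faster than $e^{-\nu\epsilon x}$. The function

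$$
M(x)=\sup_{x'\ge x}e^{\nu\epsilon\max(x',0)}\big(|h(x')|+|h'(x')|\big)
$$

is therefore continuous and tends to zero as $x\to+\infty$. While $M$ is small, variation of constants from $+\infty$ gives

$$
M\le C\epsilon^2+C\epsilon^{-3/2}M^2\qquad\text{for } x\ge-\epsilon^{-3/2},\ \epsilon x\in\mathcal X .
$$

By continuity, $M\le2C\epsilon^2$ throughout this range.

If $J_\infty<J_c$, the solution is thus within $o(1)$ of the uniform supersonic state at $x=-\epsilon^{-3/2}$. The integral of $V$ further upstream tends to zero, so Eq. (C1) keeps the solution near that state. This contradicts the subsonic boundary condition. Hence $J_\infty=J_c$, and the bound on $M$ gives the convergence to $A_0$ on $X\ge X_1$.

## References

[1] W. G. Unruh, Phys. Rev. Lett. **46**, 1351 (1981).

[2] O. Lahav *et al.*, Phys. Rev. Lett. **105**, 240401 (2010).

[3] J. R. Muñoz de Nova, K. Golubkov, V. I. Kolobov and J. Steinhauer, Nature **569**, 688 (2019).

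[4] S. Giovanazzi, C. Farrell, T. Kiss and U. Leonhardt, Phys. Rev. A **69**, 063602 (2004).

[5] J. R. M. de Nova, D. Guéry-Odelin, F. Sols and I. Zapata, New J. Phys. **16**, 123033 (2014); arXiv:1407.7469.

[6] J. R. M. de Nova, F. Sols and I. Zapata, arXiv:1704.04653.

[7] J. R. Muñoz de Nova, P. Fernández Palacios, P. Alcázar Guerrero, I. Zapata and F. Sols, C. R. Phys., doi:10.5802/crphys.212; arXiv:2406.10027.

[8] B. Wu and Q. Niu, New J. Phys. **5**, 104 (2003).

[9] M. Machholm, C. J. Pethick and H. Smith, Phys. Rev. A **67**, 053613 (2003).

[10] G. Watanabe, F. Dalfovo, F. Piazza, L. P. Pitaevskii and S. Stringari, Phys. Rev. A **80**, 053602 (2009).

[11] F. Michel, R. Parentani and R. Zegers, Phys. Rev. D **93**, 065039 (2016).

[12] M. G. Crandall and P. H. Rabinowitz, Arch. Rational Mech. Anal. **58**, 207 (1975).

[13] V. Hakim, Phys. Rev. E **55**, 2835 (1997); J. Huynh, M. Albert and P.-É. Larré, arXiv:2110.02064.

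[14] A. Fruchard and R. Schäfke, arXiv:1004.5254.

[15] G. Szegő, *Orthogonal Polynomials* (American Mathematical Society, Providence, 1975), Ch. VII.
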